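\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Ru}{Ru}
\DeclareMathOperator{\ru}{ru}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Vol}{Vol}

\title[Symplectic non-convexity from one formula]{Symplectic non-convexity of toric domains from one formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dardennes, Gutt and Zhang proved that every star-shaped toric domain in $\R^4$ has perturbations, small in volume, which violate either side of the Chaidez--Edtmair convexity criterion by an arbitrarily large factor. We give a short proof in which both perturbations come from a single closed formula. No cutting, gluing or smoothing is involved, and the only delicate estimate, a lower bound on the periods of Reeb orbits, follows from Euler's identity for homogeneous functions.
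\end{abstract}

\maketitle

\section{Introduction}

Identify $\R^4$ with $\C^2$ and write $w=\mu(z)=(\pi|z_1|^2,\pi|z_2|^2)$. The \emph{toric domain} over a compact region $\Omega\subset\R^2_{\geq0}$ is
\[ X_\Omega:=\mu^{-1}(\Omega). \]
It is \emph{star-shaped} if $\Omega$ is cut out of the quadrant by a smooth curve $\partial_+\Omega$ that meets every ray from the origin, including the two axes, once and transversally. Equivalently, $\Omega=\{f\leq1\}$ for a function $f$ which is homogeneous of degree one, and smooth and positive on $\R^2_{\geq0}\setminus\{0\}$. We call $f$ the \emph{defining function} of $\Omega$. The form $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ then restricts to a contact form on $\partial X_\Omega$.

\medskip

A domain is \emph{symplectically convex} if some symplectomorphism of $\R^4$ maps it onto a convex set. Hofer, Wysocki and Zehnder \cite{HWZ} showed that all closed Reeb orbits on a positively curved convex boundary have Conley--Zehnder index at least $3$, a property called \emph{dynamical convexity}. Chaidez and Edtmair \cite{CE} proved that this property does not imply symplectic convexity, by means of the following criterion.

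For a smooth star-shaped domain $X\subset\R^4$, let $T_{\min}(X)$ be the least period of a closed Reeb orbit on $\partial X$, and let $\Ru(X)$ be the Ruelle invariant, recalled in Section \ref{sec-ruelle}. The contact volume of $\partial X$ is $2\Vol(X)$, and the Ruelle and systolic ratios are $\ru=\Ru/\sqrt{2\Vol}$ and $\sys=T_{\min}^2/(2\Vol)$. Put
\[ P(X):=\ru(X)\cdot\sys(X)^{\frac12}=\frac{\Ru(X)\,T_{\min}(X)}{2\Vol(X)}. \]
By \cite[Proposition 3.1]{CE}, there are constants $C>c>0$ such that
\begin{equation}\label{criterion}
c\leq P(X)\leq C\quad\text{for every convex, smooth, star-shaped }X\subset\R^4.
\end{equation}

\medskip

The purpose of this note is to give a simpler proof of the following theorem of Dardennes, Gutt and Zhang \cite[Theorem 1.1]{DGZ}, which we state in a quantitative form.

\begin{thm}\label{thm-main}
Let $X_\Omega\subset\R^4$ be a star-shaped toric domain. There is a constant $K>0$ such that, for every sufficiently large $k$, there are star-shaped toric domains $X_{\Omega_-}\subset X_\Omega\subset X_{\Omega_+}$ with
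\[ \Vol(X_{\Omega_+}\setminus X_{\Omega_-})\leq\frac1k,\qquad P(X_{\Omega_-})\leq\frac Kk,\qquad P(X_{\Omega_+})\geq\frac kK. \]
Consequently, for large $k$ neither $X_{\Omega_-}$ nor $X_{\Omega_+}$ is symplectically convex.
\end{thm}

If $f$ is the defining function of $\Omega$, we take $\Omega_\pm=\{f_\pm\leq1\}$, where
\begin{equation}\label{formula}
f_\pm:=f\cdot\Big(1+\frac{f^2}{\ell^2}\Big)^{\mp\frac12}\qquad\text{and}\qquad \ell(w):=\frac{w_1}{k}+k^2w_2.
\end{equation}
Thus $f_+^{-2}=f^{-2}+\ell^{-2}$ and $f_+f_-=f^2$. In words, $\Omega_+$ is a radial sum of $\Omega$ and the long thin triangle $\{\ell\leq1\}$, and along each ray $\Omega_-$ shrinks by the factor by which $\Omega_+$ grows. We prove the three inequalities of the theorem from the definitions. As in \cite{DGZ}, the criterion \eqref{criterion} is used only to deduce the last sentence.

\medskip

The proof in \cite{DGZ} uses two separate surgeries. \emph{Strangulation} removes a thin sector from $\Omega$ and rounds the corners. \emph{Strain} first straightens $\partial_+\Omega$ near an axis, while keeping the minimal period under control. It then attaches a thin triangle, under a condition depending on the sign of the slope, rounds the corner, and estimates the action for each rational normal direction created by the rounding. Strain was adapted to concave toric domains of any dimension in \cite{CE-higher}. A different obstruction, based on ECH capacities, was applied to a particular family of toric domains in \cite{DGRZ}.

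The idea of growing a long thin spike along an axis is taken from \cite{DGZ}. So is the idea of making a dent along an axis, which is mentioned there in a remark and goes back to Usher's truncated ellipsoids \cite{Usher}. Radial sums are a standard tool of dual Brunn--Minkowski theory; see for instance \cite{GHWY}. Our contribution is to realize spike and dent together by \eqref{formula}, and to bound the periods by Lemma \ref{lem-period}. Smoothness and star-shapedness become automatic, one computation controls both volumes, and all closed orbits are estimated at once, whatever the shape of $\partial_+\Omega$. The application to dynamical convexity in \cite{DGZ} is retained.

\begin{cor}\label{cor-dc}
If $X_\Omega$ is dynamically convex, then for large $k$ the domain $X_{\Omega_+}$ is dynamically convex and not symplectically convex.
\end{cor}

\begin{proof}
By \cite[Proposition 1.8]{GHR}, a star-shaped toric domain in $\R^4$ is dynamically convex if and only if both components of the outward normal $\nabla f$ are positive along $\partial_+\Omega$. By \eqref{gradient} below, $\nabla f_+$ is a positive combination of $\nabla f$ and $\nabla\ell=(1/k,k^2)$, so it inherits this property.
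\end{proof}

\begin{rmk}
Unlike the surgeries of \cite{DGZ}, formula \eqref{formula} moves the whole curve $\partial_+\Omega$. The change nevertheless concentrates along the $w_1$-axis: as $k\to\infty$, we have $f_\pm\to f$ smoothly on compact subsets of $\{w_2>0\}$.
\end{rmk}

\section{Ruelle invariant}\label{sec-ruelle}

Let $X\subset\R^4$ be a smooth star-shaped domain, and let $\phi^t$ be the Reeb flow on $\partial X$. Fix a symplectic trivialization $\tau\colon\xi\to\C$ of the contact structure $\xi=\ker\lambda|_{\partial X}$. It is unique up to homotopy, because $\partial X\cong S^3$.

\begin{defn}[\cite{Ruelle,Hutchings}]
For $z\in\partial X$ and $0\neq v\in\xi_z$, let $\vartheta(t)$ be a continuous argument of $\tau(d\phi^t v)$. Set
\[ \rot(z):=\lim_{t\to\infty}\frac{\vartheta(t)}{2\pi t}\qquad\text{and}\qquad \Ru(X):=\int_{\partial X}\rot\;\lambda\wedge d\lambda. \]
\end{defn}

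The limit exists almost everywhere and does not depend on $v$ or $\tau$. It agrees with the limit defined through the rotation number on $\widetilde{\rm Sp}(2)$, since that number differs by at most $1$ from the number of turns made by any nonzero vector; see \cite[Section 2]{CE}.

\begin{prop}\label{prop-ruelle}
If $X_\Omega$ is star-shaped and $\partial_+\Omega$ has endpoints $(a,0)$ and $(0,b)$, then $\Ru(X_\Omega)=a+b$.
\end{prop}

\begin{rmk}
This formula is due to Hutchings \cite{Hutchings} when $\partial_+\Omega$ has negative slope, and to \cite{DGZ} in general; see \cite{CE-higher} for a version in terms of $f$ in all dimensions. We follow Hutchings's invariant vector argument. Written with $f$, it needs no assumption on the slope, and the computation of the full linearized flow in \cite{DGZ} can be skipped.
\end{rmk}

\subsection{Reeb flow}
Write $\partial_j=\partial/\partial w_j$. A defining function satisfies Euler's identity
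\begin{equation}\label{euler}
w_1\partial_1f+w_2\partial_2f=f.
\end{equation}
With $\theta_j=\arg z_j$ we have $\lambda=\frac1{2\pi}\sum w_j\,d\theta_j$. The vector field $R=2\pi\sum(\partial_jf)\,\partial_{\theta_j}$ satisfies $\iota_Rd\lambda=-df$ and, by \eqref{euler}, $\lambda(R)=f$. So it is the Reeb vector field on $\partial X_\Omega=\{f\circ\mu=1\}$, and the Reeb flow is
\begin{equation}\label{flow}
\phi^t(z)=\big(e^{2\pi it\,\partial_1f(w)}z_1,\ e^{2\pi it\,\partial_2f(w)}z_2\big),\qquad w=\mu(z).
\end{equation}

\subsection{Proof of Proposition \ref{prop-ruelle}}
The kernel of $\lambda_z$ in $\C^2$ is the Hermitian orthogonal sum $\R z\oplus\C\,(-\bar z_2,\bar z_1)$. The unitary coordinate on the second summand,
\[ \tau_z(v)=\frac{z_1v_2-z_2v_1}{|z|}, \]
therefore restricts to a global symplectic trivialization of $\xi$. Where $z_1z_2\neq0$, consider
\[ U(z)=w_1\partial_{\theta_2}-w_2\partial_{\theta_1}=(-iw_2z_1,\ iw_1z_2)\in\xi_z. \]
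On each torus $\mu^{-1}(w)$ the field $U$ is constant and the flow is a translation, so $d\phi^tU(z)=U(\phi^tz)$. Since $\tau_z(U)=i\pi|z|\,z_1z_2$, formula \eqref{flow} gives $\rot=\partial_1f+\partial_2f$ almost everywhere.

Orient $\partial_+\Omega$ from $(a,0)$ to $(0,b)$. Integrating out the angles turns $\lambda\wedge d\lambda$ into $\sigma=w_1\,dw_2-w_2\,dw_1$. Along $\partial_+\Omega$ we have $df=0$ and $f=1$, which together with \eqref{euler} give $(\partial_1f)\,\sigma=dw_2$ and $(\partial_2f)\,\sigma=-dw_1$. Hence $\Ru(X_\Omega)=\int_{\partial_+\Omega}(dw_2-dw_1)=b+a$. \qed

\section{The criterion up to symplectomorphism}\label{sec-criterion}

For completeness we include the standard Moser argument (compare \cite[Lemma 3.5]{CE} and \cite[Section 3]{DGZ}) which extends \eqref{criterion} to symplectically convex domains.

\begin{prop}\label{prop-criterion}
If a smooth star-shaped domain $X\subset\R^4$ is symplectically convex, then $c\leq P(X)\leq C$.
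\end{prop}

\begin{proof}
Let $\varphi$ be a symplectomorphism with $\varphi(X)$ convex. After a translation, $\varphi(X)$ is also star-shaped. Write $\varphi^*\lambda=\lambda+dh$ and $\lambda_t=(\lambda+t\,dh)|_{\partial X}$. The form $\lambda_t\wedge d\lambda_t$ is affine in $t$, and positive for the boundary orientation at $t=0$ and $t=1$. So $\lambda_t$ is a contact form for all $t\in[0,1]$. If $R_t$ is its Reeb field, the isotopy $\psi_t$ generated by $-hR_t$ satisfies $\frac{d}{dt}\psi_t^*\lambda_t=\psi_t^*(dh-dh)=0$. Thus $\varphi\circ\psi_1$ identifies the contact forms on $\partial X$ and $\partial\varphi(X)$. Since $P$ depends only on the contact form, $P(X)=P(\varphi(X))$, and \eqref{criterion} applies.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Let $f$ be the defining function of $\Omega$, let $(a,0)$ and $(0,b)$ be the endpoints of $\partial_+\Omega$, and put
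\[ V:=\Vol(X_\Omega),\qquad M:=\max_{j=1,2}\ \sup_{w\neq0}|\partial_jf(w)|. \]
The constant $M$ is finite because $\partial_jf$ is homogeneous of degree zero. Fix $k\geq\max\{a,1/V\}$.

The functions $f_\pm$ in \eqref{formula} are smooth and positive away from the origin and homogeneous of degree one, and $f_+\leq f\leq f_-$. They therefore define star-shaped toric domains $X_{\Omega_-}\subset X_\Omega\subset X_{\Omega_+}$. Evaluating \eqref{formula} at $(1,0)$ shows that their $w_1$-intercepts are
\begin{equation}\label{intercepts}
a_+=\sqrt{a^2+k^2}\geq k\qquad\text{and}\qquad a_-=\frac{a^2}{a_+}\leq\frac{a^2}{k}.
\end{equation}

The volume of the toric domain with defining function $g$ is the area of $\{g\leq1\}$, namely $\frac12\int_0^{\pi/2}g(\cos s,\sin s)^{-2}\,ds$. We have
\[ f_+^{-2}-f_-^{-2}=\frac1{\ell^2}+\frac1{f^2+\ell^2}\leq\frac2{\ell^2}, \]
and the triangle $\{\ell\leq1\}$, whose legs are $k$ and $k^{-2}$, has area $\frac1{2k}$. Hence $\Vol(X_{\Omega_+}\setminus X_{\Omega_-})\leq\frac1k$. The two summands correspond to $X_{\Omega_+}\setminus X_\Omega$ and $X_\Omega\setminus X_{\Omega_-}$, so each of these sets has volume at most $\frac1{2k}\leq\frac V2$, and
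\begin{equation}\label{volumes}
V\leq2\Vol(X_{\Omega_\pm})\leq3V.
\end{equation}

\subsection{The inner domain: small product}
The circle $\partial X_{\Omega_-}\cap\{z_2=0\}$ is a closed Reeb orbit of period $a_-$. Since $\Omega_-\subset\Omega$, Proposition \ref{prop-ruelle} gives $\Ru(X_{\Omega_-})\leq a+b$. By \eqref{intercepts} and \eqref{volumes},
\begin{equation}\label{small}
P(X_{\Omega_-})\leq\frac{a^2(a+b)}{kV}.
\end{equation}

\subsection{The outer domain: large product}
Proposition \ref{prop-ruelle} and \eqref{intercepts} give $\Ru(X_{\Omega_+})\geq k$. It remains to bound the periods from below, independently of $k$.

\begin{lemma}\label{lem-period}
Every closed Reeb orbit on $\partial X_{\Omega_+}$ has period at least $1/M$.
\end{lemma}

\begin{proof}
Differentiating $f_+^{-2}=f^{-2}+\ell^{-2}$ gives
\begin{equation}\label{gradient}
\nabla f_+=\alpha\nabla f+\beta\nabla\ell,\qquad \alpha=(f_+/f)^3,\quad\beta=(f_+/\ell)^3.
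\end{equation}
Here $\alpha,\beta>0$, and $\alpha+\beta\leq1$ because $(f_+/f)^2+(f_+/\ell)^2=1$. Moreover $0<\partial_1\ell=1/k\leq1/a=\partial_1f(a,0)\leq M$. Therefore $|\partial_1f_+|\leq M$.

Consider a closed orbit of period $T>0$, lying over a point $w$ with $f_+(w)=1$. By \eqref{flow} applied to $f_+$, the number $T\,\partial_jf_+(w)$ is an integer whenever $w_j\neq0$.

If $w_1\partial_1f_+(w)\neq0$, then $T\,\partial_1f_+(w)$ is a nonzero integer, so $T\geq1/M$.

If $w_1\partial_1f_+(w)=0$, Euler's identity for $f_+$ reads $w_2\partial_2f_+(w)=1$. Then $T/w_2$ is a positive integer, so $T\geq w_2$. In this case \eqref{gradient} also gives $w_1\partial_1f(w)\leq0$, and Euler's identity for $f$ yields
\[ 1=f_+(w)\leq f(w)\leq w_2\,\partial_2f(w)\leq Mw_2\leq MT. \qedhere \]
\end{proof}

By Lemma \ref{lem-period} and \eqref{volumes},
\begin{equation}\label{large}
P(X_{\Omega_+})\geq\frac{k}{3MV}.
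\end{equation}
Estimates \eqref{small} and \eqref{large} give the remaining inequalities of Theorem \ref{thm-main}, with $K=\max\{a^2(a+b)/V,\ 3MV\}$. Once $k>\max\{K/c,\ KC\}$, Proposition \ref{prop-criterion} shows that neither $X_{\Omega_-}$ nor $X_{\Omega_+}$ is symplectically convex. \qed

\end{document}
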